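\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\Td}{\operatorname{Td}}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to the Harnack-Thom congruence]{A converse to the Harnack-Thom congruence for Hodge numbers and Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the construction problem modulo an integer for real
projective varieties with a prescribed real locus. Every closed
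manifold $M$ is the real locus of a geometrically connected smooth
projective variety whose Hodge numbers have any given residues
allowed by the Hodge symmetries and the Harnack-Thom congruence. The
Chern numbers may be prescribed modulo the same integer, subject only
to the classical relations, and the canonical bundle may be taken
ample. In dimension at least three we realize exactly, with real
locus $M$, every complex cobordism class which lifts the bordism
class of $M$ and has large arithmetic genus. We also determine all
linear congruences between the Hodge numbers and the real Betti
numbers of maximal varieties without torsion.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Hir}, Hirzebruch asked which Chern numbers occur for
connected smooth projective varieties (see \cite{BV} for a recent
discussion). The same question for Hodge numbers is known as the
construction problem (see \cite{Si, Sch}). Kotschick and Schreieder
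found all linear relations among Hodge numbers in \cite{KS}. In
\cite{PS}, Paulsen and Schreieder solved the construction problem
modulo an arbitrary integer and deduced that the only polynomial
relations are the symmetries, which answered a question of Koll\'ar.
The case of positive characteristic is treated in \cite{DP}.

A real variety $X$ has one more invariant, the manifold $X(\R)$. By
the Nash-Tognoli theorem \cite{To} every closed manifold occurs, but
that theorem does not control the invariants of $X(\C)$. There are two
classical congruences between the two sides (see \cite{Th, BH, CF,
DK}):
\begin{equation}\label{classical}
\chi(X(\R))\equiv \sum_{p,q} h^{p,q}(X), \qquad
w_I(X(\R))\equiv c_I(X) \pmod 2.
\end{equation}
The first is the Harnack-Thom congruence. The second compares
Stiefel-Whitney numbers with Chern numbers. The real form of the
construction problem modulo an integer asks whether the
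diffeomorphism type of $X(\R)$ imposes any other condition on the
residues of the Hodge and Chern numbers. We prove that it never does.

In section 2 we collect the facts on cobordism that we need. In
section 3 we show how to replace a disjoint union of varieties by a
connected variety without changing the real locus or the cobordism
class modulo $m$. In section 4 we prove the main result, Theorem
\ref{main}. For Hodge numbers it says that for every closed
$n$-manifold $M$, every formal Hodge diamond with $\sum
h^{p,q}\equiv\chi(M)$ mod $2$ and every $m$, there is a geometrically
connected $X$ with
$$X(\R)\cong M,\qquad h^{p,q}(X)\equiv h^{p,q}\pmod m.$$
Even if the real structure is forgotten, Theorem \ref{main}
strengthens the main theorem of \cite{PS}, since the Chern numbers are
prescribed at the same time and the canonical bundle is ample. In
section 5 we remove the modulus for Chern numbers: if $n\geq 3$, every
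cobordism class $\alpha$ allowed by \eqref{classical} for which
$(-1)^n\Td(\alpha)$ is large enough contains such an $X$ (Theorem
\ref{exact}). In section 6 we give examples and show that for maximal
varieties without torsion, every linear congruence follows from the
equality of the total Betti numbers and Rokhlin's congruence.

We do not decide which classes with small or negative $(-1)^n\Td$
occur for a given $M$, and for maximal varieties we treat only linear
congruences.

\section{Review of cobordism of real varieties}
A \emph{real variety} is a smooth projective scheme over $\R$ of pure
dimension. We call $X$ \emph{connected} if $X(\C)$ is connected. Line
bundles, sections and subvarieties of real varieties are defined over
$\R$. The Hodge polynomial $H(X)=\sum h^{p,q}x^py^q$ and the Chern
numbers of $X$ are those of $X(\C)$, and $b_i$ denotes Betti numbers
with $\Z_2$-coefficients. Closed manifolds are smooth, and may be
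disconnected or empty.

Let $\Omega=\bigoplus\Omega_n$ be the complex cobordism ring, graded
by complex dimension. We use the following results of Milnor and
Novikov (see \cite{St}). The Chern numbers $c_I$, indexed by the
partitions $I$ of $n$, embed $\Omega_n$ in $\bigoplus_I\Z$ with finite
index. Hence two classes are congruent modulo $m\Omega_n$ as soon as
their Chern numbers are congruent modulo a suitable multiple of $m$.
The ring $\Omega$ is a polynomial ring $\Z[x_1,x_2,\dots]$, where the
Milnor number $s_j(x_j)$ is $\pm p$ if $j+1$ is a power of a prime $p$
and is $\pm1$ otherwise. As a group, $\Omega$ is generated by products
of projective spaces and Milnor hypersurfaces, and these are connected
real varieties with real points. Products of projective spaces span
$\Omega\otimes\Q$.

By the Hirzebruch-Riemann-Roch theorem, $\chi^p=\sum_q(-1)^qh^{p,q}$
extends to a homomorphism $\chi^p:\Omega_n\to\Z$, and $\chi^0=\Td$ is
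the Todd genus. The polynomial $\tau=\sum_p\chi^p\cdot(-t)^p$ is
multiplicative. It takes values in the group $\Pi_n$ of integer
polynomials $\sum_{i=0}^n u_it^i$ with $u_i=u_{n-i}$. The products
$$(1+t)^{n-2i}(1+t+t^2)^i=\tau\big((\PP^1)^{n-2i}\times(\PP^2)^i\big),
\qquad 0\leq i\leq n/2,$$ form a basis of $\Pi_n$, which we call the
standard basis.

By \cite{To} and resolution of singularities, every nonempty connected
closed manifold is diffeomorphic to the real locus of a connected real
variety. At the other extreme, the quadric $Q_j\subset\PP^{j+1}$
defined by $z_0^2+\dots+z_{j+1}^2=0$ has no real points. The following
fact is well known.

\begin{lemma}\label{ideal}
The ideal of classes in $\Omega$ whose Chern numbers are all even is
generated by the classes $[Q_{2^i-1}]$, $i\geq0$.
\end{lemma}

\begin{proof}
These classes lie in the ideal by \eqref{classical}, and $[Q_0]=2$.
For odd $j$ we have $s_j(Q_j)=2(j+2-2^j)\equiv2$ mod $4$. So
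$\Omega/2$ is the polynomial ring on the $[Q_{2^i-1}]$, $i\geq1$, and
the $x_j$ for which $j+1$ is not a power of $2$. The latter have odd
Milnor numbers. By the usual triangularity of the numbers $s_I$, every
polynomial in them which is nonzero modulo $2$ has an odd Chern
number.
\end{proof}

\section{The Connectedness Theorem}
Varieties without real points can be added to a given variety without
changing its real locus, and by Lemma \ref{ideal} they account for all
the freedom left by \eqref{classical}. The difficulty is to make the
sum connected. We do this by cutting it out of a connected variety
with line bundles.

\begin{definition}
A \emph{split embedding} of a real variety $Y$ is a closed embedding
of $Y$ in a connected real variety $W$ with $W(\R)\neq\emptyset$,
such that the normal bundle is $(L_1\oplus\dots\oplus L_c)|_Y$ for
some line bundles $L_1,\dots,L_c$ on $W$.
\end{definition}

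If $Y\subset W$ is split and $v$ is a real point of a connected real
variety $V$, then $Y\times\{v\}\subset W\times V$ is split.

\begin{lemma}\label{sum}
If $Y$ and $Y'$ have the same dimension and have split embeddings,
then $Y\sqcup Y'$ has a split embedding.
\end{lemma}

\begin{proof}
Let $W$ be the product of the two ambient varieties and $\PP^1$. By
the remark above, $Y$ and $Y'$ have disjoint split embeddings in $W$.
They have the same codimension $c$. Let $L_i$ and $L'_i$ be the
corresponding line bundles, and let $B\to W$ be the fibre product of
the bundles of lines $\PP(L_i\oplus L'_i)$, $1\leq i\leq c$. Embed $Y$
in $B$ by the section given by the $L_i$, and $Y'$ by the section
given by the $L'_i$.

On each of $Y$ and $Y'$, the normal bundle in $B$ is the direct sum of
the normal bundle in $W$ and $T_{B/W}$. The bundle $T_{B/W}$ is a sum
of $c$ line bundles on $B$. The $i$-th tautological bundle $\OO_i(-1)$
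restricts to $L_i$ on $Y$ and to $L'_i$ on $Y'$. Thus the normal
bundle of $Y\sqcup Y'$ is the restriction of
$T_{B/W}\oplus\bigoplus_i\OO_i(-1)$.
\end{proof}

\begin{definition}
A class $\alpha\in\Omega_n$ \emph{lifts} a closed $n$-manifold $M$ if
$c_I(\alpha)\equiv w_I(M)$ mod $2$ for all partitions $I$ of $n$.
\end{definition}

\begin{proposition}\label{disjoint}
Suppose that $\alpha$ lifts $M$ and $m\geq1$. Then there is a nonempty
real variety $Y$ with a split embedding such that $Y(\R)\cong M$ and
$[Y]\equiv\alpha$ mod $m$.
\end{proposition}

\begin{proof}
Realize each component of $M$ by a connected real variety, and let
$Y_0$ be the disjoint union of these varieties. Each of them is split
in itself. By \eqref{classical} and Lemma \ref{ideal},
$$\alpha-[Y_0]=\sum_l u_l\,[Q_{j_l}\times V_l],\qquad u_l\in\Z,$$
where the $V_l$ are connected real varieties with real points. By
allowing $u_l=0$ we may assume that the sum has at least one term. The
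embedding $Q_j\times V\subset\PP^{j+1}\times V$ is split, with line
bundle $\OO(2)$. Choose positive integers $u'_l\equiv u_l$ mod $m$,
add $u'_l$ copies of $Q_{j_l}\times V_l$ to $Y_0$ for each $l$, and
apply Lemma \ref{sum}.
\end{proof}

\begin{definition}
A \emph{chain} from a connected real variety $W$ to $Y$ is a sequence
of real subvarieties
$$W=Z_0\supset Z_1\supset\dots\supset Z_c\cong Y,\qquad c\geq1,$$
together with line bundles $\Lambda_1,\dots,\Lambda_c$ on $W$, such
that $Z_j$ is the divisor of a section $\sigma_j$ of
$\Lambda_j|_{Z_{j-1}}$.
\end{definition}

The $Z_j$ are smooth but need not be connected for $j\geq 1$, and the
$\sigma_j$ need not extend to $W$.

\begin{lemma}\label{chain}
If $Y\subset W$ is split of codimension $c\geq1$, then there is a
chain from the blow-up of $W$ along $Y$ to $Y$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor and put
$Z_j=\PP((L_j\oplus\dots\oplus L_c)|_Y)$ for $j\geq1$. Then $Z_1=E$
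and $Z_c\cong Y$. Take $\Lambda_1=\OO(E)$. The tautological bundle of
$Z_j$ is the restriction of $\OO(E)$, and its projection to $L_j$
vanishes exactly along $Z_{j+1}$. So we may take
$\Lambda_{j+1}=L_j\otimes\OO(-E)$.
\end{proof}

In the next proof we multiply equations by a power of a positive form
and then perturb them, a device which goes back to Seifert \cite{Se}.

\begin{theorem}(The connectedness theorem)\label{connect}
Suppose that there is a chain from $W$ to $Y$, where $\dim Y=n\geq1$.
Then for every $m\geq1$ there is a connected real variety $X\subset W$
of dimension $n$ with ample canonical bundle such that
\begin{enumerate}
\item $X(\R)\cong Y(\R)$,
\item $[X]\equiv[Y]$ mod $m$,
\item $h^{p,q}(X)=h^{p,q}(W)$ for $p+q<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $W$ in a projective space and let $A=\OO(2)$. The sum $\rho$ of
the squares of the coordinates is a section of $A$ without real zeros.
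For large $k$ the bundles $\Lambda_j\otimes A^k$ are very ample, and
by Serre vanishing $\sigma_j\rho^k$ extends to a section $f_j$ of
$\Lambda_j\otimes A^k$ on $W$. By induction on $j$, the restriction of
$(f_1,\dots,f_j)$ to $W(\R)$ is transverse to zero and its zero set is
$Z_j(\R)$.

By Bertini's theorem, the tuples of sections whose successive zero
schemes are smooth of the expected dimension contain a nonempty
Zariski open set. This set contains real tuples arbitrarily close to
$(f_1,\dots,f_c)$. Let $X$ be the zero scheme of a sufficiently close
one. Transversality and the compactness of $W(\R)$ give (1). The
Lefschetz hyperplane theorem gives (3) and shows that $X$ is
connected. The canonical bundle of $X$ is the restriction of
$\omega_W\otimes\Lambda_1\otimes\dots\otimes\Lambda_c\otimes A^{ck}$,
which is ample for large $k$.

Put $\lambda_j=c_1(\Lambda_j)$ and $a=c_1(A)$. The cohomology class of
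$X$ is $\prod(\lambda_j+ka)$, and its total Chern class is the
restriction of $c(W)\prod(1+\lambda_j+ka)^{-1}$. Hence each $c_I(X)$
is a polynomial in $k$ with integer coefficients. At $k=0$ the same
two expressions give the cohomology class and the total Chern class of
$Z_c$. So the constant term of this polynomial is $c_I(Y)$, and
$c_I(X)\equiv c_I(Y)$ mod $k$. Taking $k$ sufficiently divisible we
get (2).
\end{proof}

\section{The Converse of the Harnack-Thom Congruence}
By Theorem \ref{connect}, the Hodge numbers below the middle row are
read off from an ambient variety whose dimension is at our disposal.
This makes them easy to prescribe. As in \cite{PS}, the basic pieces
are the hypersurfaces of degree $k+2$ in $\PP^{k+1}$.

\begin{lemma}\label{low}
Let $G$ be the group of symmetric elements with constant term $1$ in
the ring $(\Z/m)[x,y]/(x,y)^n$. Every element of $G$ is the image of
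$H(V)$ for connected real varieties $V$ which have a real point and
arbitrarily large dimension.
\end{lemma}

\begin{proof}
The images of the $H(V)$ are closed under products, so they form a
subgroup $G'$ of the finite group $G$. Multiplying $V$ by
$(\PP^1)^{|G|}$ raises its dimension without changing its image. It
remains to prove that $G'=G$.

For $k\geq0$ let $V_k\subset\PP^{k+1}$ be a smooth real hypersurface
of degree $k+2$ with a real point, and let $\phi_k=H(V_k)-H(\PP^k)$.
Then $\phi_k$ is a symmetric form of degree $k$ in which $x^k$ has
coefficient $1$. Hence the forms $(xy)^r\phi_k$ with $2r+k=d$ generate
all symmetric forms of degree $d$.

If we embed two varieties of the same dimension in a projective space
with codimension $c\geq2$ and pass to the two blow-ups, the difference
of the Hodge polynomials is multiplied by $xy+\dots+(xy)^{c-1}$. Apply
this $r$ times to the pair $V_k,\PP^k$. If $2r+k\geq1$ we obtain
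connected real varieties $V,V'$ with real points such that
$$H(V)/H(V')=1+(xy)^r\phi_k+\mbox{terms of higher degree}.$$
Thus $G'$ maps onto every graded piece of the filtration of $G$ by
degree, and $G'=G$.
\end{proof}

\begin{definition}
A \emph{diamond} of dimension $n$ is a family of integers $h^{p,q}$,
$0\leq p,q\leq n$, with $h^{0,0}=1$ and
$h^{p,q}=h^{q,p}=h^{n-p,n-q}$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n\geq1$, let
$\alpha\in\Omega_n$, and let $(h^{p,q})$ be a diamond of dimension
$n$. Suppose that $\alpha$ lifts $M$ and that
$\chi^p(\alpha)=\sum_q(-1)^qh^{p,q}$ for all $p$. Then for every
$m\geq1$ there is a connected real variety $X$ with ample canonical
bundle such that
\begin{enumerate}
\item $X(\R)$ is diffeomorphic to $M$,
\item $[X]\equiv\alpha$ mod $m$,
\item $h^{p,q}(X)\equiv h^{p,q}$ mod $m$ for all $p,q$.
\end{enumerate}
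\end{theorem}

The invariants of every connected real variety satisfy the two
hypotheses. So the theorem describes all the residues which occur.

\begin{proof}
Take $Y\subset W_0$ from Proposition \ref{disjoint}. Let $V$ be a
connected real variety of dimension at least $n$ with a real point
$v$, and let $W$ be the blow-up of $W_0\times V$ along $Y\times\{v\}$.
The centre has codimension at least $n$, so
$$H(W)\equiv H(W_0)H(V)+H(Y)\sum_{i\geq1}(xy)^i \pmod{(x,y)^n}.$$
By Lemma \ref{low} we can choose $V$ so that $h^{p,q}(W)\equiv
h^{p,q}$ mod $m$ for $p+q<n$. By Lemma \ref{chain} there is a chain
from $W$ to $Y$. Let $X$ be the variety given by Theorem
\ref{connect}. It satisfies (1) and (2). It satisfies (3) for $p+q<n$,
and hence for $p+q>n$ by duality. Finally (2) gives
$\chi^p(X)\equiv\sum_q(-1)^qh^{p,q}$ mod $m$, which yields (3) for the
remaining number $h^{p,n-p}$.
\end{proof}

\begin{corollary}(Converse of the Harnack-Thom congruence)\label{converse}
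Let $M$ be a closed manifold and $(h^{p,q})$ a diamond, both of
dimension $n\geq1$, with $\sum h^{p,q}\equiv\chi(M)$ mod $2$. Then for
every $m\geq1$ there is a connected real variety $X$ with ample
canonical bundle such that $X(\R)\cong M$ and $h^{p,q}(X)\equiv
h^{p,q}$ mod $m$ for all $p,q$.
\end{corollary}

\begin{proof}
Let $Y_0$ be a real variety with real locus $M$. Write
$$\sum_{p,q}(-1)^{p+q}h^{p,q}t^p-\tau(Y_0)=\sum_i u_i(1+t)^{n-2i}(1+t+t^2)^i$$
in the standard basis. At $t=1$ the left side is even, by the
hypothesis and \eqref{classical}. So $u_{n/2}$ is even if $n$ is even.
Put
$$\alpha=[Y_0]+\sum_iu_i[\PP^1]^{n-2i}[\PP^2]^i.$$
Every term of the sum is divisible by $2$ or by $[\PP^1]$, so its
Chern numbers are even and $\alpha$ lifts $M$. By construction
$\chi^p(\alpha)=\sum_q(-1)^qh^{p,q}$, and Theorem \ref{main} applies.
\end{proof}

We can now answer the real form of Koll\'ar's question.

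\begin{corollary}
Let $n\geq1$. Every polynomial relation among the numbers $h^{p,q}(X)$
and $b_i(X(\R))$ which holds for all connected real varieties of
dimension $n$ follows from $h^{0,0}=1$, the Hodge symmetries and
$b_i=b_{n-i}$. Moreover, fixing the diffeomorphism type of $X(\R)$
produces no new polynomial relation among the Hodge numbers.
\end{corollary}

\begin{proof}
The Betti vectors of $S^n$, $S^i\times S^{n-i}$ and $\R\PP^n$ generate
the group of symmetric integer vectors $(b_i)$. Taking disjoint
unions, we realize every such vector modulo $m$ by a closed manifold.
By Corollary \ref{converse}, every pair consisting of a diamond and a
symmetric vector with $\sum h^{p,q}\equiv\sum b_i$ mod $2$ is realized
modulo every even $m$. It suffices to consider relations with integer
coefficients. The value of such a relation at any of these pairs is
divisible by every $m$, hence is zero. These pairs are Zariski dense
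in the affine space defined by $h^{0,0}=1$ and the symmetries, which
proves the first statement. The same argument with $M$ fixed proves
the second.
\end{proof}

\section{A construction of varieties with given Chern numbers}
Throughout this section $n\geq3$, and $K\subset\Omega_n$ is the kernel
of the Todd genus. We pass from congruences to equalities in two
steps. First we adjust the Todd genus, and then we modify the variety
at pairs of conjugate points.

\begin{proposition}\label{todd}
Suppose that $\alpha\in\Omega_n$ lifts $M$ and that $m$ is even. For
every integer $t\equiv\Td(\alpha)$ mod $m$ with $(-1)^nt$ sufficiently
large, there is a connected real variety $X$ with $X(\R)\cong M$,
$[X]\equiv\alpha$ mod $m$ and $\Td(X)=t$.
\end{proposition}

\begin{proof}
Take $Y$ from Proposition \ref{disjoint} and a chain from some $W$ to
$Y$. Multiply it by $\PP^1$ and append $Y\times\{0\}$ to get a chain
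from $W\times\PP^1$ to $Y$. Run the proof of Theorem \ref{connect} on
this chain, and let $V$ be the zero scheme of all the perturbed
sections except the last. Then $V$ is a connected real variety of
dimension $n+1$. It maps onto $\PP^1$, being an intersection of ample
divisors. The last section is a section $s$ of a line bundle $L$ on
$V$, whose divisor $X_0$ is smooth with $X_0(\R)\cong M$ and
$[X_0]\equiv\alpha$ mod $m$. Let $F$ be a general fibre of
$V\to\PP^1$. Since $k$ may be taken large, we may assume that $L$ is a
product of $n+1$ very ample bundles and that $\omega_F\otimes L$ is
very ample.

Let $X_e$ be a smooth member of $|L+2eF|$. Since $F^2=0$, its Chern
numbers are affine functions of $e$, so $[X_e]=[X_0]+e\beta$ for some
$\beta\in\Omega_n$. From $\Td(X_e)=\chi(\OO_V)-\chi(-L-2eF)$ and
Kodaira vanishing we get
$$b:=(-1)^n\Td(\beta)=2(-1)^n\chi(F,L^{-1})=2h^0(F,\omega_F\otimes L)>0.$$

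Choose $j$ pairs of conjugate points of $V$ with $2j$ distinct
non-real images in $\PP^1$. Let $\widetilde V$ be the blow-up at these
points and $E$ the total exceptional divisor. For $e\geq(n+1)j$ put
$$D=L+2eF-(n+1)E.$$
We claim that $|D|$ has no base points. The sections of $L$ vanishing
to order $n+1$ at a single point $z$ generate $L\otimes\mathfrak
m_z^{n+1}$, because $L$ is a product of $n+1$ very ample bundles. Let
$z$ be one of the $2j$ points, and multiply these sections by the
binary forms of degree $2e$ which vanish to order $n+1$ at the other
$2j-1$ images. The products generate $\OO(D)$ away from the fibres
over those $2j-1$ images. Varying $z$ proves the claim.

Let $r$ be a real binary form of degree $2e$, without real zeros,
which vanishes to order $n+1$ at all $2j$ images. The system $|D|$
contains $r\cdot H^0(V,L)$, so it defines a morphism which is
birational onto its image. By Bertini's theorem its general member is
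smooth and connected. Let $X$ be the divisor of a general real section
close to $rs$. Then $X(\R)\cong X_0(\R)\cong M$.

The class $c(\widetilde V)-c(V)$ is a sum of universal polynomials in
the components of $E$. These components are disjoint and annihilate
all classes of positive degree pulled back from $V$. Therefore
$$[X]=[X_0]+e\beta+2j\kappa,$$
where $\kappa$ depends only on $n$. The same construction over $\C$
with a single point shows that $\kappa\in\Omega_n$, and
$$\Td(\kappa)=-\sum_{i=1}^{n+1}\chi(\PP^n,\OO(-i))=-(-1)^n.$$
Now take $e=me'$ and $2j=mj'$ with $0\leq j'<b$ and $e'$ large. Then
$[X]\equiv\alpha$ mod $m$ and
$$(-1)^n\Td(X)=(-1)^n\Td(X_0)+m(be'-j').$$
Every sufficiently large integer has the form $be'-j'$.
\end{proof}

From here to the end of the proof of Proposition \ref{index} we work
over $\C$. Modifications over a point were used in \cite{J, SU} to
adjust the Milnor number. We need them to move all Chern numbers other
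than the Todd genus.

\begin{definition}
A \emph{local modification} is a projective birational morphism
$U\to\C^n$, with $U$ smooth, which is an isomorphism over
$\C^n\setminus\{0\}$.
\end{definition}

Such a morphism is the blow-up of an ideal of finite colength. Using
local coordinates we can perform it at any point of a smooth
projective $n$-fold $X$, and we get a smooth projective variety
$\widetilde X$. Chern forms can be chosen to agree outside a
coordinate ball, so $[\widetilde X]-[X]$ depends only on $U$. This
class lies in $K$ because the Todd genus is a birational invariant.
Let $\Gamma\subset K$ be the monoid generated by these classes.

\begin{lemma}\label{toric}
Let $T$ be a smooth projective toric variety of dimension $n-1$ and
$L$ a big line bundle on $T$. Then $T$ occurs, with normal bundle
$L^{-1}$, in the fibre over $0$ of a local modification.
\end{lemma}

\begin{proof}
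The total space $N$ of $L^{-1}$ is toric. The cone of its regular
monomials is the cone over the polytope of $L$, which has nonempty
interior since $L$ is big. Choose a basis of the character lattice in
this interior. It defines a morphism $\pi:N\to\C^n$ which embeds the
open torus and sends its complement to $0$.

Let $\overline N\to\C^n$ be a projective compactification of $\pi$. It
is the blow-up of an ideal $J$, and it is an isomorphism over the
torus. After dividing $J$ by the greatest common divisor of its
elements, we may assume that $J$ has no zeros on the torus. Then
$\mathfrak m_0^l\OO_N\subset J\OO_N$ for large $l$. So $N$ maps to the
blow-up of $J+\mathfrak m_0^l$. This map is an open embedding, since
the generators of $J$ already embed $N$ in a projective space over
$\C^n$. The singular points of this blow-up lie over $0$ and outside
$N$. Resolving them gives the required modification.
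\end{proof}

We write $\Omega\otimes\Q=\Q[a_1,a_2,\dots]$, where $[Z]=\int_Z\TT(Z)$
and $\TT$ is the multiplicative class of the series
$\TT(x)=1+\sum a_ix^i$. Put $g(x)=\TT(x)/x$. Blowing up a subvariety
$Z$ of codimension $2$ whose normal bundle has Chern roots $x,y$
changes the cobordism class by
\begin{equation}\label{blowup}
\int_Z\TT(Z)\big(g(x)g(y-x)+g(y)g(x-y)-g(x)g(y)\big).
\end{equation}
Indeed, the change depends only on the normal bundle (see \cite[\S
4.5]{Hit} and \cite{SU}). By the splitting principle it can be
computed by localization in the fibres of the projective completion of
that bundle, where a fixed point of weights $(x,y)$ is replaced by two
of weights $(x,y-x)$ and $(y,x-y)$. The last factor in \eqref{blowup}
is a symmetric power series. At $y=0$ it equals
$$\theta(x)=g(x)g(-x)-g'(x)=\sum_{i\geq2}\theta_ix^{i-2},$$
and $\theta_i\equiv-(i+(-1)^i)a_i$ modulo decomposable elements. Thus
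$\Omega\otimes\Q=\Q[a_1,\theta_2,\theta_3,\dots]$. For the Todd genus
we have $g=(1-e^{-x})^{-1}$, so $\theta=0$ and $a_1=1/2$. Hence
$K\otimes\Q$ is the part of degree $n$ of the ideal
$(\theta_2,\theta_3,\dots)$.

\begin{proposition}\label{index}
The monoid $\Gamma$ is a subgroup of finite index in $K$.
\end{proposition}

\begin{proof}
We will show that a linear form $\varphi$ on $K\otimes\R$ which is
nonnegative on $\Gamma$ is zero. Then the convex cone generated by
$\Gamma$ is all of $K\otimes\R$, so every element of $K$ has a
positive multiple in $\Gamma$. This implies the proposition.

Suppose that the fibre over $0$ of a local modification contains a
smooth divisor which maps onto $\PP^1$. Let $Z$ be a general fibre of
this map, and let $x$ be the first Chern class of the normal bundle of
the divisor. We can blow up any number of such fibres, so
\begin{equation}\label{positive}
\varphi\Big(\int_Z\TT(Z)\theta(x)\Big)\geq0.
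\end{equation}
By Lemma \ref{toric} applied to $Z\times\PP^1$, this holds whenever
$Z$ is a smooth projective toric variety of dimension $n-2$ and $-x$
is the class of a big line bundle.

Suppose first that $n=3$, and put $u=\varphi(a_1\theta_2)$ and
$v=\varphi(\theta_3)$. With $Z=\PP^1$, \eqref{positive} gives
$2u-kv\geq0$ for all $k\geq1$. So $v\leq0$ and $2u\geq v$. Next blow
up the origin and then a smooth curve of degree $d$ in the exceptional
plane. By \eqref{blowup}, $(3d-d^2)u+(d^2-d)v$ is bounded below, so
$v\geq u$. These three inequalities give $u=v=0$.

Now let $n\geq4$. We call a homogeneous element of the ideal
$(\theta_2,\theta_3,\dots)$ \emph{null} if $\varphi$ vanishes on all
its multiples of degree $n$. We must show that every $\theta_i$ is
null. Below, $P$ and $P'$ denote arbitrary products of projective
spaces of the appropriate dimensions.

\begin{enumerate}
\item \emph{$\theta_i$ is null for $i\geq4$.} Let $S$ be the plane
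blown up at a point. Apply \eqref{positive} to $Z=S\times P$ and
$-x=A+kD+H$, where $A$ is ample on $S$, $D$ is effective on $S$ and
$H$ is ample on $P$. The left side is a polynomial of degree at most
$2$ in $k$, and the coefficient of $k^2$ is
$$\tfrac12D^2\cdot\varphi\Big(\int_P\TT(P)\theta''(-H)\Big).$$
Since $D^2$ takes both signs, the second factor is zero for all ample
$H$. It is a polynomial in $H$, so it is zero for all $H$. Take
$P=\PP^r\times P'$ and let $H$ be $\lambda$ times the hyperplane class
of $\PP^r$. The coefficient of $\lambda^r$ gives
$\varphi(\theta_{r+4}[P'])=0$.

\item \emph{$\theta_3$ is null.} Let $Z$ be toric, and take $-x=A+kD$
with $A$ ample and $D$ effective. By step (1), letting $k\to\infty$ in
\eqref{positive} gives $\varphi(\theta_3\int_ZD\cdot\TT(Z))\leq0$. Let
$Z$ be the projective completion of a line bundle on $P$ with first
Chern class $\nu$, and let $D$ be its zero section. We obtain
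$$\varphi\Big(\theta_3\int_P\TT(P)\TT(\nu)\Big)\leq0\qquad\mbox{for all }\nu.$$
Take $P=(\PP^1)^i\times P'$ with $i\geq1$, and let $\nu$ be the class
of multidegree $(\lambda_1,\dots,\lambda_i)$ on $(\PP^1)^i$. The left
side is affine in each $\lambda_l$ and bounded above, so it is
constant. The coefficient of $\lambda_1\cdots\lambda_i$ gives
$\varphi(\theta_3a_i[P'])=0$. Since $n-3\geq1$, the classes $a_i[P']$
span $\Omega_{n-3}\otimes\Q$.

\item \emph{$\theta_2$ is null.} Apply Lemma \ref{toric} to
$\PP^{j+1}\times P$ with $j\geq1$. Then blow up $B\times P$, where $B$
is the base locus of a general pencil of hypersurfaces $Y_d$ of degree
$d$ in $\PP^{j+1}$. The strict transform of $\PP^{j+1}\times P$ maps
onto $\PP^1$ with general fibre $Y_d\times P$. By steps (1) and (2),
\eqref{positive} now says that $\varphi(\theta_2[Y_d][P])\geq0$.
Following Milnor, we use that $s_j(Y_d)=d(j+2-d^j)$ takes both signs.
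We have
$$[Y_d]\equiv\frac{s_j(Y_d)}{j+1}[\PP^j]\pmod{[\PP^1],\dots,[\PP^{j-1}]},$$
so induction on $j$ shows that $\theta_2[\PP^j]$ is null for all
$j\geq1$. Since $n-2\geq1$, $\theta_2$ is null. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{exact}
For every closed manifold $M$ of dimension $n\geq3$ there is an
integer $t(M)$ with the following property. A class
$\alpha\in\Omega_n$ with $(-1)^n\Td(\alpha)\geq t(M)$ contains a
connected real variety with real locus diffeomorphic to $M$ if and
only if $\alpha$ lifts $M$.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{classical}. By Proposition
\ref{index} there is an even $m$ with $mK\subset2\Gamma$. The group
$\Omega_n/m$ is finite, so Proposition \ref{todd} gives a single
$t(M)$ such that for every $\alpha$ lifting $M$ with
$(-1)^n\Td(\alpha)\geq t(M)$ there is a connected real variety $X$
with
$$X(\R)\cong M,\qquad [X]\equiv\alpha \bmod m,\qquad \Td(X)=\Td(\alpha).$$
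Then $\alpha-[X]\in m\Omega_n\cap K=mK$. So
$\alpha-[X]=2(\gamma_1+\dots+\gamma_l)$, where each $\gamma_i$ is the
class of a local modification. Choose $l$ disjoint pairs of conjugate
non-real points of $X$. Perform the $i$-th modification at one point
of the $i$-th pair and its conjugate at the other. The result is the
blow-up of a conjugation invariant ideal, so it is a connected real
variety, and its real locus is $X(\R)$. Conjugate varieties have the
same Chern numbers, so its class is $[X]+2\sum\gamma_i=\alpha$.
\end{proof}

\section{Examples and maximal varieties}

\begin{example}
Let $M$ be a closed surface. For any integers $q$, $p_g$, $h^{1,1}$
with $h^{1,1}\equiv\chi(M)$ mod $2$ and any $m$, Corollary
\ref{converse} gives a minimal real surface of general type with real
locus $M$ and these invariants modulo $m$. Theorem \ref{exact} does
not extend to surfaces, because of the inequality
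$c_1^2\leq9\chi(\OO)$ for surfaces with $\chi(\OO)>0$.
\end{example}

\begin{example}
The Chern numbers of $\Omega_3$ are the triples with $c_1^3$ and $c_3$
even and $c_1c_2$ divisible by $24$. Every closed $3$-manifold $M$
bounds. So for each $M$, all such triples with $c_1c_2\leq-24\,t(M)$
are realized by connected real threefolds with real locus $M$.
\end{example}

A real variety $X$ is \emph{maximal} if $X(\R)$ and $X(\C)$ have the
same total Betti number with $\Z_2$-coefficients. Rokhlin proved that
a maximal variety of even dimension satisfies
$\chi(X(\R))\equiv\sigma(X(\C))$ mod $16$ (see \cite{R, DK}). Put
$B(X)=\sum b_i(X(\R))t^i$. If $X$ is maximal and $H^*(X(\C);\Z)$ has
no torsion, then the pair $(H,B)=(H(X),B(X))$ satisfies
\begin{equation}\label{rokhlin}
B(1)=H(1,1),\qquad B(-1)\equiv H(-1,1)\pmod{16}.
\end{equation}
In odd dimension both sides of the congruence are zero. Let $\mathcal
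R_n$ be the group of all pairs $(H,B)$ satisfying \eqref{rokhlin},
where $H$ is an integer polynomial with the Hodge symmetries of
dimension $n$ and any constant term, and $B\in\Pi_n$.

\begin{lemma}\label{pairs}
There are two connected maximal surfaces with the same Hodge numbers
whose polynomials $B$ differ by $4(1-t)^2$. There are two connected
maximal threefolds with the same Hodge numbers whose polynomials $B$
differ by $(1+t)(1-t)^2$. All four have torsion-free cohomology.
\end{lemma}

\begin{proof}
There are smooth quartic surfaces in $\PP^3$ with real loci
$\Sigma_{10}\sqcup S^2$ and $\Sigma_6\sqcup5S^2$, where $\Sigma_g$ is
the orientable surface of genus $g$ (see \cite{Kh, DK}). Their real
Betti numbers are $(2,20,2)$ and $(6,12,6)$. This gives the surfaces.

Let $f$ be an equation of the first quartic, and let $X_\pm$ be the
double covers $z^2=\pm f$ of $\PP^3$. Over $\C$ they are the same
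smooth quartic double solid, whose cohomology is torsion-free of rank
$24$. The manifold $X_\pm(\R)$ is the double of $N_\pm=\{\pm
f\geq0\}\subset\R\PP^3$, and it retracts onto $N_\pm$. Writing $b$ for
the total Betti number, we get
$$b(X_\pm(\R))=b(N_\pm)+b(N_\pm,\partial N_\pm)\geq b(\partial N_\pm)=24.$$
By the Smith inequality both $X_+$ and $X_-$ are maximal. Each of the
two components of $\{f=0\}$ is two-sided in $\R\PP^3$, hence
null-homologous modulo $2$. So their complement has three components.
It follows that the real Betti numbers of $X_+$ and $X_-$ are
$(2,10,10,2)$ and $(1,11,11,1)$ in some order.
\end{proof}

\begin{theorem}
For every $n$, the group $\mathcal R_n$ is generated by the pairs
$(H(X),B(X))$ of connected maximal varieties $X$ with torsion-free
cohomology. Consequently every linear relation or linear congruence
between the Hodge numbers and the real Betti numbers of such varieties
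follows from $h^{0,0}=1$, the symmetries and \eqref{rokhlin}.
\end{theorem}

\begin{proof}
These varieties are closed under products, so their pairs span a
graded subring $\mathcal R'$ of $\bigoplus\mathcal R_n$. By \cite{KS},
the graded ring of integer polynomials with the Hodge symmetries is
generated by the Hodge polynomials of $\PP^1$, $\PP^2$ and an elliptic
curve. Each of these has a maximal real form with $B(t)=H(t,1)$ (such
varieties are called Hodge-expressive in \cite{BS}). So modulo
$\mathcal R'$, any element of $\mathcal R_n$ has the form $(0,D)$ with
$D\in\Pi_n$, $D(1)=0$ and $D(-1)\equiv0$ mod $16$.

By symmetry, $1$ is a double root of $D$. Thus $D=0$ if $n\leq1$, and
otherwise $D=(1-t)^2D_1$ with $D_1\in\Pi_{n-2}$ and $D_1(-1)\equiv0$
mod $4$. In the expansion of $D_1$ in the standard basis, every term
is therefore divisible by $1+t$ or by $4$. By Lemma \ref{pairs}, the
pairs $(0,4(1-t)^2)$ and $(0,(1+t)(1-t)^2)$ lie in $\mathcal R'$.
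Multiplying them by products of copies of $\PP^1$ and $\PP^2$, we
conclude that $(0,D)\in\mathcal R'$.
\end{proof}

In particular the modulus $16$ is optimal in every positive even
dimension, and Rokhlin's congruence has no linear analogue for these
invariants in odd dimension.

\end{document}
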